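# Characterizing abelian varieties by a positive density of reductions of the Mordell–Weil group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall and Perucca proved that if an abelian variety $A$ over a number field $K$ has Zariski dense Mordell–Weil group, then the orders of the reductions of $A(K)$ at a set of primes of density one determine $A$ up to isogeny. For abelian varieties whose endomorphisms are defined over $K$, we show that any set of positive upper density determines the geometric isogeny class, and that upper density greater than $1/2$ determines the $K$-isogeny class. This follows from a theorem about arbitrary subgroups of arbitrary abelian varieties: at almost every prime, the multiplicities of the Frobenius eigenvalues can be seen in the prime factorizations of the orders of the reductions. All results are unconditional.

## 1. Introduction

Let $A,A'$ be nonzero abelian varieties over a number field $K$, and put $g=\dim A$. The letter $\mathfrak p$ denotes a prime of good reduction for both, with residue field $\mathbb F_{\mathfrak p}$ and completion $K_{\mathfrak p}$. Densities are natural densities unless stated otherwise. *Almost all* means outside a set of density zero.

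For an abelian variety $Y/K$, put $R_Y=\operatorname{End}_K(Y)$, and let $\Phi_{Y,\mathfrak p}$ be the characteristic polynomial of the Frobenius endomorphism $\pi_{\mathfrak p}$ of the reduction $Y_{\mathfrak p}$. A subgroup $\Gamma\subseteq Y(K)$ is *dense* if it is Zariski dense, and a *submodule* if it is $R_Y$-stable. Its image in $Y(\mathbb F_{\mathfrak p})$ is $\Gamma_{\mathfrak p}$. We call $Y$ a *factor* of $Y'$ over a field if there is a homomorphism $Y\to Y'$ with finite kernel over that field. We write $\operatorname{rad}m$ for the product of the primes dividing $m$.

### Known results

**Theorem** (Hall–Perucca [HP1], Theorem 1.1 of the arXiv version). *Let $\Gamma\subseteq A(K)$ and $\Gamma'\subseteq A'(K)$ be submodules, with $\Gamma$ dense, and let $\ell$ be a large enough prime. Then $v_\ell(\#\Gamma_{\mathfrak p})\le v_\ell(\#\Gamma'_{\mathfrak p})$ on a set of Dirichlet density one if and only if some $\phi\in\operatorname{Hom}_K(A,A')$ with finite kernel maps $\Gamma$ into $\Gamma'$. If $A$ is square-free (has no repeated simple factor), the order may be replaced by its radical or by the exponent.*

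Density one is also assumed in the work on the support problem by Larsen [L] and Demeyer–Perucca [DP]. It is assumed again in the results of Hall–Perucca [HP2], Ratazzi [Rat], Perucca [Pe2] and Hui [H], which recover isogeny factors from the prime divisors of $\#A(\mathbb F_{\mathfrak p})$.

Smaller densities are known to suffice for other kinds of data. Rajan [Raj] treats equality of Frobenius traces. Khare and Larsen [KL] treat the existence of nonzero homomorphisms between the reductions at a sufficiently high proportion of primes. These conditions can be read from Frobenius on one Tate module, which is not the case for $\#\Gamma_{\mathfrak p}$. I know of no earlier result that recovers an abelian variety from the numbers $\#\Gamma_{\mathfrak p}$ on an arbitrary set of positive density.

### New results

Consider the condition
$$\operatorname{End}_K(A)=\operatorname{End}_{\bar K}(A).\tag{End}$$
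It holds when $\operatorname{End}_{\bar K}(A)=\mathbb Z$. It always holds over the field of definition $K_A$ of the endomorphisms, a finite Galois extension of $K$.

**Theorem A.** *Let $A$ satisfy (End), let $A'$ be arbitrary, and let $\Gamma\subseteq A(K)$ be a dense subgroup. The following hold for almost all $\mathfrak p$.*

*(a) If $\Gamma$ is a submodule, then $\#\Gamma_{\mathfrak p}$ divides $\#A'(\mathbb F_{\mathfrak p})$ if and only if $A$ is a factor of $A'$ over $K_{\mathfrak p}$.*

*(b) $\operatorname{rad}\#\Gamma_{\mathfrak p}$ divides $\#A'(\mathbb F_{\mathfrak p})$ if and only if every simple factor of $A$ is a factor of $A'$ over $K_{\mathfrak p}$.*

*For any fixed $k$, both statements remain true if divisibility is allowed to fail at up to $k$ primes $\ell$, which may depend on $\mathfrak p$.*

**Corollary B.** *Let $A$ satisfy (End), let $\Gamma\subseteq A(K)$ be a dense submodule, and let $\Gamma'\subseteq A'(K)$ be any subgroup. Suppose that $\#\Gamma_{\mathfrak p}$ divides $\#\Gamma'_{\mathfrak p}$, or merely $\#A'(\mathbb F_{\mathfrak p})$, on a set of upper density $\delta>0$.*

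*Then $A$ is a factor of $A'$ over $\bar K$. If $\dim A'\le\dim A$, then $A$ and $A'$ are isogenous over a Galois extension of $K$ of degree at most $1/\delta$.*

*If $A$ is square-free, $\Gamma$ may be any dense subgroup, and orders may be replaced by their radicals or by exponents.*

In particular, let $A$ and $A'$ both satisfy (End) and have dense Mordell–Weil groups. **If $\#A(K)_{\mathfrak p}=\#A'(K)_{\mathfrak p}$ on a set of positive upper density, then $A$ and $A'$ are geometrically isogenous. If the upper density exceeds $1/2$, they are $K$-isogenous.**

Theorem A rests on a result with no hypotheses on the varieties or the subgroups. Choose a prime $r$ with $\mathfrak p\nmid r$ and an embedding $\bar{\mathbb Q}\subset\bar{\mathbb Q}_r$. For $\alpha\in\bar{\mathbb Q}$, let $V_\alpha(Y)$ be the $\alpha$-eigenspace of $\pi_{\mathfrak p}$ on $V_r(Y_{\mathfrak p})\otimes\bar{\mathbb Q}_r$. It is an $R_Y$-module. Its dimension $m_\alpha(Y)$ is the multiplicity of $\alpha$ as a root of $\Phi_{Y,\mathfrak p}$. For a subgroup $\Gamma\subseteq Y(K)$, put
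$$m_\alpha(\Gamma)=\max\bigl\{\dim\operatorname{span}f(\Gamma)\ :\ f\in\operatorname{Hom}_{R_Y}(Y(K),V_\alpha(Y))\bigr\}.$$
These numbers depend on $\mathfrak p$, but not on $r$ or the embedding (Lemma 1).

**Theorem C.** *Let $\Gamma\subseteq A(K)$ and $\Gamma'\subseteq A'(K)$ be arbitrary subgroups, and let $k\ge1$. For almost all $\mathfrak p$ and every root $\alpha$ of $\Phi_{A\times A',\mathfrak p}$, there are at least $k$ primes $\ell$ for which the $\ell$-primary parts of*
$$A(\mathbb F_{\mathfrak p}),\quad \Gamma_{\mathfrak p},\quad A'(\mathbb F_{\mathfrak p}),\quad \Gamma'_{\mathfrak p}$$
*are $\mathbb F_\ell$-vector spaces of dimensions $m_\alpha(A)$, $m_\alpha(\Gamma)$, $m_\alpha(A')$, $m_\alpha(\Gamma')$ respectively.*

Here are some consequences that do not need (End).

**Corollary D.** *Let $A,A'$ be arbitrary.*

*(a) Let $\Gamma\subseteq A(K)$ be a dense subgroup. For almost all $\mathfrak p$, $\operatorname{rad}\#\Gamma_{\mathfrak p}$ divides $\#A'(\mathbb F_{\mathfrak p})$ if and only if every root of $\Phi_{A,\mathfrak p}$ is a root of $\Phi_{A',\mathfrak p}$. If this happens with upper density greater than $1-1/[K_A:K]$, then every simple factor of $A_{\bar K}$ is a factor of $A'_{\bar K}$.*

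*(b) For almost all $\mathfrak p$, $\#A(\mathbb F_{\mathfrak p})$ divides $\#A'(\mathbb F_{\mathfrak p})$ if and only if $\Phi_{A,\mathfrak p}$ divides $\Phi_{A',\mathfrak p}$.*

*(c) Suppose $\operatorname{rank}B(K)\ge2\dim B$ for every $K$-simple factor $B$ of $A\times A'$. If $\#A(K)_{\mathfrak p}=\#A'(K)_{\mathfrak p}$ with upper density greater than $1-1/(8g^2)$, then $A$ and $A'$ are $K$-isogenous.*

Finally, in the original density-one setting, a short argument removes the restriction to large $\ell$ in the statement about orders and weakens the inequality.

**Theorem E.** *Let $\Gamma\subseteq A(K)$ and $\Gamma'\subseteq A'(K)$ be submodules, with $\Gamma$ dense, and let $\ell$ be any prime. The following are equivalent.*

1. *Some $\phi\in\operatorname{Hom}_K(A,A')$ with finite kernel maps $\Gamma$ into $\Gamma'$.*
2. *The function $v_\ell(\#\Gamma_{\mathfrak p})-(1+1/g)\,v_\ell(\#\Gamma'_{\mathfrak p})$ is bounded above on a set of Dirichlet density one.*

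### The role of the hypotheses

- *Condition (End) is needed in Theorem A.* The curve $y^2=x^3-2x$ has positive rank over $\mathbb Q$. It and $y^2=x^3+1$ both have $p+1$ points for $p\equiv11\pmod{12}$, but they are not geometrically isogenous.
- *Submodules are needed in Theorems A(a) and E.* Let $B$ be a non-CM elliptic curve with independent points $P,Q\in B(K)$. Then $\Gamma=\mathbb Z\cdot(P,Q)$ is dense in $B^2$, and $\#\Gamma_{\mathfrak p}$ always divides $\#B(K)_{\mathfrak p}$.
- *One prime $\ell$ cannot give a uniform threshold below one.* For a non-CM elliptic curve $A$, Serre's open image theorem gives $\ell\nmid\#A(\mathbb F_{\mathfrak p})$ on a set of density $1-O(1/\ell)$. On that set the Hall–Perucca inequality holds for every $A'$.
- *The threshold $1/2$ is sharp for divisibility into $\#A'(\mathbb F_{\mathfrak p})$,* as quadratic twists show. I do not claim sharpness for the equality $\#\Gamma_{\mathfrak p}=\#\Gamma'_{\mathfrak p}$.

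The positive-density results recover the abelian variety. Unlike Theorem E, they do not recover $\Gamma$.

## 2. Results used

Write $G_K=\operatorname{Gal}(\bar K/K)$. Frobenius is semisimple, so $\pi_{\mathfrak p}$ is killed by the square-free part of $\Phi_{Y,\mathfrak p}$, a monic integer polynomial. We use the following theorems about abelian varieties $Y,Y'$ over any number field $K$.

**(F)** (Faltings [F]; for the last sentence see Zarhin [Za].) The $G_K$-module $V_\ell Y$ is semisimple, and $\operatorname{Hom}_{G_K}(V_\ell Y,V_\ell Y')=\operatorname{Hom}_K(Y,Y')\otimes\mathbb Q_\ell$. For large $\ell$, the module $Y[\ell]$ is semisimple with endomorphism ring $R_Y/\ell R_Y$.

**(S)** (Serre [S1, nos. 136, 138]; see also [W, Théorème 3] and [S2].) There is $c\ge1$ such that, for all $\ell$, the image of $G_K$ in $\operatorname{Aut}T_\ell Y$ contains the scalars $a^c$, $a\in\mathbb Z_\ell^\times$. There is a finite extension $K'/K$ such that the image of $G_{K'}$ in $\prod_\ell\operatorname{Aut}T_\ell Y$ is the product of its projections.

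**(P)** (Pink [Pi, Theorems 3.18 and 5.10].) Over $\bar{\mathbb Q}_\ell$, the identity component of the Zariski closure of the Galois image in $\mathrm{GL}(V_\ell Y)$ is generated by the images of cocharacters whose weights on $V_\ell Y$ lie in $\{0,1\}$.

Sieving one coset at a time by means of (S) follows Zywina [Zy]. Lemma 6 is Ribet's argument [Ri]. Weights of the monodromy group are used for related purposes in [Zy], [H] and [KL]. The main additional ingredients here are Lemma 4 and Proposition 7. Both apply to every component of the monodromy group, and neither needs the Mumford–Tate conjecture.

## 3. The numbers $m_\alpha(\Gamma)$

In this section fix $Y$, a subgroup $\Gamma\subseteq Y(K)$, a good prime $\mathfrak p$ and an algebraic integer $\alpha$. Put $R=R_Y$ and $\pi=\pi_{\mathfrak p}$. Let $E\subset\bar{\mathbb Q}$ be a number field that contains $\alpha$ and the roots of $\Phi_{Y,\mathfrak p}$, and such that $R\otimes E$ is a product of matrix algebras over $E$.

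**Lemma 1.** *The number $m_\alpha(\Gamma)$ is independent of $r$ and the embedding. For all but finitely many primes $\mathfrak l$ of $E$ with prime residue field $\mathbb F_\ell$, the space*
$$\overline W=\ker\bigl(\pi-(\alpha\bmod\mathfrak l)\mid Y_{\mathfrak p}[\ell]\bigr)$$
*has dimension $m_\alpha(Y)$, and $\dim_{\mathbb F_\ell}f(\Gamma)=m_\alpha(\Gamma)$ for a proportion at least $1-2\dim Y/\ell$ of the maps $f\in\operatorname{Hom}_R(Y(K),\overline W)$.*

*Proof.* We discard finitely many $\mathfrak l$ as needed. We may assume that $\alpha$ is a root of $\Phi_{Y,\mathfrak p}$, since otherwise all the spaces are zero.

Choose $e\in E[t]$ equal to $1$ at $\alpha$ and to $0$ at the other roots. Then $e(\pi)$ is the projector onto $V_\alpha(Y)$, and its reduction is the projector onto $\overline W$. The trace of an endomorphism of $Y_{\mathfrak p}$ is an integer independent of the Tate module. Hence $\chi(x)=\operatorname{tr}(x\,e(\pi))$ is a well-defined function $R\to E$. It is the character of $V_\alpha(Y)$, and it reduces to the character of $\overline W$.

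Since $R\otimes E$ is split, $V_\alpha(Y)\cong W\otimes_E\bar{\mathbb Q}_r$, where $W$ is the $R\otimes E$-module with character $\chi$. Choose a basis of $W$ and reduce modulo $\mathfrak l$ to get a module $W_{\mathfrak l}$. For large $\ell$, the ring $R/\ell R$ is a product of matrix algebras over $\mathbb F_\ell$, so its modules of dimension less than $\ell$ are determined by their characters. Thus $W_{\mathfrak l}\cong\overline W$.

As $Y(K)$ is finitely generated, $\operatorname{Hom}_R(Y(K),W)$ is the solution space of a finite linear system over $E$. A basis $f_1,\dots,f_u$ therefore reduces to a basis of $\operatorname{Hom}_R(Y(K),W_{\mathfrak l})$. Let $\gamma_1,\dots,\gamma_s$ generate $\Gamma$, and form the matrix whose $j$-th column is $\sum_i x_if_i(\gamma_j)$.

The rank of this matrix over $E(x_1,\dots,x_u)$ is $m_\alpha(\Gamma)$, which proves the first assertion. Its rank over $\mathbb F_\ell(x_1,\dots,x_u)$ is the same. A nonzero minor of that size has degree at most $2\dim Y$, so it vanishes on at most a proportion $2\dim Y/\ell$ of $\mathbb F_\ell^u$. ∎

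**Lemma 2.** *Let $\Gamma$ be dense.*

*(a) If $m_\alpha(Y)\ge1$, then $m_\alpha(\Gamma)\ge1$.*

*(b) If $\Gamma$ is a submodule and $V_\alpha(Y)$ is a simple $R\otimes\bar{\mathbb Q}_r$-module, then $m_\alpha(\Gamma)=m_\alpha(Y)$.*

*(c) If $\Gamma=Y(K)$ and $\operatorname{rank}B(K)\ge2\dim B$ for every $K$-simple factor $B$ of $Y$, then $m_\alpha(\Gamma)=m_\alpha(Y)$.*

*Proof.* Let $M\subseteq Y(K)\otimes\bar{\mathbb Q}_r$ be the $R\otimes\bar{\mathbb Q}_r$-module generated by $\Gamma$. By semisimplicity, every module map $M\to V_\alpha(Y)$ extends to $Y(K)\otimes\bar{\mathbb Q}_r$.

No nonzero element of $R$ maps the dense group $\Gamma$ into the torsion of $Y(K)$. Thus $R\Gamma\otimes\mathbb Q$ is faithful over $R\otimes\mathbb Q$, and $M$ is faithful over $R\otimes\bar{\mathbb Q}_r$. Every simple module is therefore a quotient of $M$. This gives (a). It also gives (b), because a submodule $\Gamma$ spans $M$.

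In (c), $B(K)\otimes\mathbb Q$ surjects onto $H_1(B(\mathbb C),\mathbb Q)$ as a vector space over the division algebra $R_B\otimes\mathbb Q$. Hence $Y(K)\otimes\mathbb Q$ surjects $R$-linearly onto $H_1(Y(\mathbb C),\mathbb Q)$. So $M$ surjects onto $V_rY\otimes\bar{\mathbb Q}_r$ and onto its summand $V_\alpha(Y)$. ∎

## 4. A counting lemma for finite linear groups

Fix $n\ge1$ and put $b=\binom{2n^2}{n^2}$. The first lemma is a form of the standard uncertainty principle for finite groups.

**Lemma 3.** *Let $H\subseteq\mathrm{GL}_n(\mathbb F_\ell)$ be a subgroup. Let $f$ be a polynomial of degree at most $n^2$ in the matrix entries, with $f(1)\ne0$. Then $f$ is nonzero on at least $|H|/b$ elements of $H$.*

*Proof.* The translates $z\mapsto f(hz)$, $h\in H$, span a space of functions on $H$ of dimension at most $b$. Choose a basis consisting of translates. At each point of $H$ some translate is nonzero, so some basis element is nonzero. Thus at most $b$ translates of the support of $f$ cover $H$. ∎

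**Lemma 4.** *Let $G\subseteq\mathrm{GL}_n(\mathbb F_\ell)$ be a subgroup normalized by $F\in\mathrm{GL}_n(\mathbb F_\ell)$. Suppose that $F$ is diagonalizable over $\mathbb F_\ell$, with distinct eigenvalues $a_1=1,a_2,\dots,a_N$ and eigenspaces $W_1,\dots,W_N$. Suppose that every element of $FG$ has minimal polynomial of degree at most $N$.*

*Let $U$ be the set of diagonalizable elements of $FG$ whose fixed space is $hW_1$ for some $h\in G$. Then*
$$\frac{|U|}{|G|}\ge\frac{\eta}{\ell},\qquad\text{where }\eta=\frac1{n!\,b^2}.$$

*Proof.* Let $Z$ be the centralizer of $F$ in $G$. Write $z\in Z$ as $(z_1,\dots,z_N)$ with $z_i\in\mathrm{GL}(W_i)$, and put
$$f(z)=\prod_{i<j}\det\bigl(a_iz_i\otimes1-1\otimes a_jz_j\mid W_i\otimes W_j\bigr).$$
This polynomial has degree at most $n^2$, and $f(1)\ne0$.

If $f(z)\ne0$, the minimal polynomials of the $N$ blocks $a_iz_i$ are pairwise coprime. Their product is then the minimal polynomial of $Fz$, which has degree at most $N$. So every $z_i$ is a scalar. By Lemma 3, the subgroup $\Delta\subseteq Z$ of elements that are scalar on every $W_i$ has order at least $|Z|/b$.

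The subgroup $\Delta_1\subseteq\Delta$ acting trivially on $W_1$ has index less than $\ell$. Applying Lemma 3 to $\Delta_1$ gives at least $|Z|/(b^2\ell)$ elements $z\in\Delta_1$ with $f(z)\ne0$.

For each such $z$, the eigenspaces of $Fz$ are exactly $W_1,\dots,W_N$, and its fixed space is $W_1$. Its centralizer in $G$ is therefore $Z$. Its $G$-conjugacy class lies in $U$ and has $|G|/|Z|$ elements. Conjugate elements have the same eigenvalues, so one class contains at most $N!$ of these elements $Fz$. Hence $|U|\ge|G|/(N!\,b^2\ell)$. ∎

## 5. Proof of Theorem C

### Generic primes

Put $X=A\times A'$ and $n=2\dim X$. Fix a prime $r$, and let $\rho$ be the representation of $G_K$ on $V=V_rX\otimes\bar{\mathbb Q}_r$. Choose a finite Galois extension $L/K$ such that:

- the Zariski closure $\mathbf G$ of $\rho(G_L)$ is connected;
- all endomorphisms of $X$ are defined over $L$;
- $L$ contains the field $K'$ that (S) gives for $X$.

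An open subgroup of a product of profinite groups contains all but finitely many of the factors. So (S) gives an integer $c$ such that the following hold for all large $\ell$.

**(S1)** Every automorphism of $T_\ell X$ induced by $G_L$ is induced by an element of $G_L$ acting trivially on $T_{\ell'}X$ for all $\ell'\ne\ell$.

**(S2)** These automorphisms include all scalars in $(\mathbb Z_\ell^\times)^c$, and in particular those in $1+\ell\mathbb Z_\ell$.

Discard the primes $\mathfrak p$ that divide $r$ or ramify in $L$. For a coset $C\in G_K/G_L$, say that $\mathfrak p$ has *class $C$* if some Frobenius element at $\mathfrak p$ lies in $C$. Let $N_C$ be the largest number of distinct roots of $\Phi_{X,\mathfrak p}$ among primes of class $C$. It depends only on the conjugacy class of $C$. A prime of class $C$ is *generic* if it attains this maximum.

**Lemma 5.** *Every element of $\rho(C)\mathbf G$ has minimal polynomial of degree at most $N_C$. So does every element of $C$ acting on $X[\ell]$, for any $\ell$. Almost all primes are generic.*

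*Proof.* By Chebotarev's theorem, Frobenius elements are dense in $C$, even after finitely many primes are removed. Each corresponding $\pi_{\mathfrak p}$ is killed by a monic integer polynomial of degree at most $N_C$. An upper bound on the degree of the minimal polynomial is a Zariski closed condition, and $\rho(C)\mathbf G$ is the Zariski closure of $\rho(C)$. This gives the first two assertions.

The locus where the degree is less than $N_C$ is a proper closed subset of the irreducible variety $\rho(C)\mathbf G$. Every open subgroup of $\rho(G_L)$ is Zariski dense in $\mathbf G$. Hence this locus meets the compact $r$-adic manifold $\rho(C)$ in an analytic subset with empty interior, which has Haar measure zero.

Taking the union over $C$ gives a closed, conjugation-invariant null set in $\operatorname{Gal}(L(X[r^\infty])/K)$. It contains the Frobenius elements of all nongeneric primes. By Chebotarev's theorem these primes have density zero. ∎

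### Kummer theory

Let $Y$ be $A$, $A'$ or $X$. For a prime $\ell$ and $\sigma\in G_K$, define the $R_Y$-linear map
$$\kappa_\sigma:Y(K)\to Y[\ell]/(\sigma-1)Y[\ell],\qquad P\mapsto\sigma Q-Q,\quad\text{where }\ell Q=P.$$
Put $\Omega=L(X_{\mathrm{tors}})$.

**Lemma 6.** *For large $\ell$, the homomorphism $G_\Omega\to\operatorname{Hom}_{R_Y}(Y(K),Y[\ell])$, $\tau\mapsto\kappa_\tau$, is surjective. Moreover, put $L_\ell=L(X[\ell^2],\ell^{-1}X(K))$. For every finite set $\Sigma$ of large primes, $G_L$ surjects onto $\prod_{\ell\in\Sigma}\operatorname{Gal}(L_\ell/L)$.*

*Proof.* Evaluation at generators $P_1,\dots,P_s$ of $Y(K)$ embeds $\mathcal H=\operatorname{Hom}_{R_Y}(Y(K),Y[\ell])$ in $Y[\ell]^s$. The image $I$ of $G_\Omega$ is $G_K$-stable, since $\kappa_{\sigma\tau\sigma^{-1}}=\sigma\kappa_\tau$.

Suppose $I\ne\mathcal H$. By (F), some map $(y_i)\mapsto\sum x_iy_i$ with $x_i\in R_Y$ kills $I$ but not $\mathcal H$. Put $P=\sum x_iP_i$. Some element of $\mathcal H$ does not kill $P$, so $P\notin\ell Y(K)$. But the Kummer class of $P$ vanishes on $G_\Omega$. It therefore gives a nonzero element of $H^1(\operatorname{Gal}(\Omega/K),Y[\ell])$.

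By (S1) and (S2), for large $\ell$ some central element of $\operatorname{Gal}(\Omega/K)$ acts on $Y[\ell]$ as a scalar different from $1$. This cohomology group then vanishes by Sah's lemma, a contradiction.

For the second assertion, put $L_\ell^0=L(X[\ell^2])$. By (S1), $G_L$ surjects onto $\prod_{\ell\in\Sigma}\operatorname{Gal}(L_\ell^0/L)$. The group $\operatorname{Gal}(L_\ell/L^0_\ell)$ embeds in $\operatorname{Hom}_{R_X}(X(K),X[\ell])$. So it is an $\ell$-group, and $G_\Omega$ surjects onto it by the first assertion. These groups have coprime orders, so $G_\Omega$ surjects onto their product. ∎

### The sieve

Fix a coset $C$, a generic prime $\mathfrak q$ with a Frobenius element $\sigma_0\in C$, and a root $\alpha$ of $\Phi_{X,\mathfrak q}$. Let $(a,m,a',m')$ be the quadruple $(m_\alpha(A),m_\alpha(\Gamma),m_\alpha(A'),m_\alpha(\Gamma'))$ computed at $\mathfrak q$.

**Claim.** *For almost all $\mathfrak p$ of class $C$, there are at least $k$ primes $\ell$ for which the four $\ell$-primary parts in Theorem C are $\mathbb F_\ell$-vector spaces of dimensions $a,m,a',m'$.*

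The claim implies Theorem C. Indeed, there are only finitely many cosets and quadruples. For each pair of a coset and a quadruple that occurs at a generic prime, choose one such $(\mathfrak q,\alpha)$. Then discard the finitely many exceptional sets and the nongeneric primes.

*Step 1: the events.* Choose a number field $E$ as in Section 3 for both $A$ and $A'$ at $\mathfrak q$, containing also a $c$-th root of $\alpha$. Let $\mathcal L$ be the set of sufficiently large primes that split completely in $E$. Then $\sum_{\ell\in\mathcal L}1/\ell=\infty$.

For $\ell\in\mathcal L$, let $\bar\alpha$ be the reduction of $\alpha$ modulo a chosen prime above $\ell$. The element $\sigma_0$ acts diagonalizably on $X[\ell]$ with $N_C$ distinct eigenvalues. Let $G$ be the image of $G_L$ in $\operatorname{Aut}X[\ell]$. It contains the scalar $\bar\alpha$ by (S2). Put $F=\bar\alpha^{-1}\sigma_0|_{X[\ell]}$. Then $FG$ is the image of $C$. By Lemma 5, the hypotheses of Lemma 4 hold, with $W_1=\ker(\sigma_0-\bar\alpha)$. Let $U$ be the set in that lemma.

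Let $\mathcal A_\ell$ be the set of $\sigma\in C$ such that:

1. $\sigma$ acts on $X[\ell]$ by an element of $U$;
2. every point of $X[\ell^2]$ fixed by $\sigma$ is killed by $\ell$;
3. $\dim\kappa_\sigma(\Gamma)=m$ and $\dim\kappa_\sigma(\Gamma')=m'$.

Give $C$ its Haar probability measure. Membership in $\mathcal A_\ell$ depends only on $\sigma|_{L_\ell}$, so these events are independent by Lemma 6.

*Step 2: their probability.* Condition 1 has probability at least $\eta/\ell$. Let $\sigma$ satisfy it.

By Hensel's lemma, $T_\ell X=T_1\oplus T_2$, where $\sigma=1+\ell u$ on $T_1$ for some $u\in\operatorname{End}T_1$, and $\sigma-1$ is invertible on $T_2$. Condition 2 says that $u$ is invertible modulo $\ell$. For $0\le x<\ell$, choose $h_x\in G_L$ acting on $T_\ell X$ as $1+\ell x$. Replacing $\sigma$ by $\sigma h_x$ preserves condition 1 and replaces $u$ by $u+x$ modulo $\ell$. At most $n$ values of $x$ violate condition 2. Averaging over $x$ shows that, given condition 1, condition 2 fails with probability at most $n/\ell$.

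Next let $Y$ be $A$ or $A'$. Since $\sigma$ is diagonalizable, $Y[\ell]/(\sigma-1)Y[\ell]$ is identified with the $R_Y$-direct summand $Y[\ell]^\sigma$. This summand is a $G$-translate of $\overline W=\ker(\sigma_0-\bar\alpha\mid Y[\ell])$, so it is isomorphic to $\overline W$ as an $R_Y$-module.

For $\tau\in G_\Omega$, the element $\sigma\tau$ also satisfies condition 1, and
$$\kappa_{\sigma\tau}=\kappa_\sigma+\kappa_\tau\pmod{(\sigma-1)Y[\ell]}.$$
By Lemma 6, as $\tau$ varies this map is uniformly distributed in $\operatorname{Hom}_{R_Y}(Y(K),\overline W)$. Apply Lemma 1 to $A$ and to $A'$, and average over $\tau$. Given condition 1, condition 3 then fails with probability at most $(2\dim A+2\dim A')/\ell=n/\ell$. Therefore
$$\Pr(\mathcal A_\ell)\ge\frac\eta\ell\Bigl(1-\frac{2n}\ell\Bigr),\qquad\text{and so}\qquad\sum_{\ell\in\mathcal L}\Pr(\mathcal A_\ell)=\infty.$$

*Step 3: their meaning.* Suppose $\mathfrak p\nmid\ell$ has a Frobenius element $\sigma\in\mathcal A_\ell$. By conditions 1 and 2, the $\ell$-primary part of $A(\mathbb F_{\mathfrak p})$ is isomorphic to $A[\ell]^\sigma\cong\mathbb F_\ell^{\,a}$. It therefore maps isomorphically onto $A(\mathbb F_{\mathfrak p})/\ell A(\mathbb F_{\mathfrak p})$.

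The map $\kappa_\sigma$ is reduction followed by the Kummer injection
$$A(\mathbb F_{\mathfrak p})/\ell A(\mathbb F_{\mathfrak p})\hookrightarrow H^1(\mathbb F_{\mathfrak p},A[\ell])=A[\ell]/(\sigma-1)A[\ell].$$
So the $\ell$-primary part of $\Gamma_{\mathfrak p}$ is isomorphic to $\kappa_\sigma(\Gamma)\cong\mathbb F_\ell^{\,m}$. The same argument applies to $A'$ and $\Gamma'$. Thus $\ell$ is a prime of the kind required in the claim.

*Step 4: conclusion.* For finite $\Sigma\subset\mathcal L$, let $\xi(\sigma)$ count the $\ell\in\Sigma$ with $\sigma\in\mathcal A_\ell$, and let $\mu$ be its mean. By independence its variance is at most $\mu$. When $\mu>k$, Chebyshev's inequality shows that $\mathcal B=\{\sigma\in C:\xi(\sigma)<k\}$ has probability at most $\mu/(\mu-k)^2$.

Let $\mathfrak p$ be a prime of class $C$ for which the claim fails, not lying over a prime of $\Sigma$. By Step 3, all its Frobenius elements in $C$ lie in $\mathcal B$. Hence all its Frobenius elements lie in $\bigcup_t t\mathcal Bt^{-1}$, where $t$ runs over representatives of $G_K/G_L$. This union is determined by a finite Galois extension of $K$, and its Haar measure in $G_K$ is at most $\Pr(\mathcal B)$.

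By Chebotarev's theorem, these primes have upper density at most $\mu/(\mu-k)^2$. Enlarging $\Sigma$ makes $\mu$ arbitrarily large. This proves the claim and Theorem C. ∎

## 6. From eigenvalues to homomorphisms

We keep $X,L,V,\rho,\mathbf G$ from Section 5 and write $V(Y)=V_rY\otimes\bar{\mathbb Q}_r$.

Suppose $A$ satisfies (End). Then its $K$-simple factors also satisfy (End). Over every extension of $K$ they remain simple, and non-isogenous ones remain non-isogenous.

**Proposition 7.** *Let $A$ satisfy (End), and let $B\subseteq A$ be a simple abelian subvariety. Let $d^2$ be the dimension of $D=R_B\otimes\mathbb Q$ over its centre. Let $\mathfrak p$ be generic, and let $s,s'$ be the multiplicities of $B$ in $A$ and $A'$ over $K_{\mathfrak p}$.*

*Then there is a root $\alpha$ of $\Phi_{A,\mathfrak p}$ such that $V_\alpha(A)$ is a simple $R_A\otimes\bar{\mathbb Q}_r$-module and*
$$m_\alpha(A)=ds,\qquad m_\alpha(A')=ds'.$$

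*Proof.* Let $\sigma$ be a Frobenius element at $\mathfrak p$, let $C$ be its coset, and put $F=\rho(\sigma)$. The group $\mathbf G$ is reductive by (F). A semisimple automorphism of a connected linear algebraic group preserves a Borel subgroup and a maximal torus in it [St, Theorem 7.5]. So $F$ normalizes such a pair $\mathbf T\subseteq\mathbf B\subseteq\mathbf G$. Let $\theta$ be conjugation by $F$ on $\mathbf T$. It permutes the weights of the faithful representation $V$, so it has finite order $o$.

*Step 1: convexity.* We prove:

$(*)$ If a weight $\lambda$ of $V$ is a convex combination, with positive coefficients, of weights $\mu_j$ of $V$, then every $\mu_j$ equals $\lambda$.

Let $\mathcal N$ be the set of cocharacters of $\mathbf T$ whose weights on $V$ lie in $\{0,1\}$. It is Weyl-stable. By (P), the conjugates of the images of its members generate $\mathbf G$.

Suppose a character $\chi\ne0$ of $\mathbf T$ is orthogonal to $\mathcal N$. If $\chi$ is Weyl-invariant, a multiple of it extends to a nontrivial character of $\mathbf G$ that kills all these generators. This is impossible. Otherwise $\chi-s_\beta\chi$ is a nonzero multiple of some root $\beta$, where $s_\beta$ is the reflection in $\beta$. Then the Weyl orbit of $\beta$ is orthogonal to $\mathcal N$, and hence so is the irreducible component of the root system containing $\beta$. All the generators then die in the corresponding simple quotient of $\mathbf G$, which is again impossible.

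So $\mathcal N$ spans $X_*(\mathbf T)\otimes\mathbb Q$. For $\nu\in\mathcal N$, the number $\langle\lambda,\nu\rangle\in\{0,1\}$ is a convex combination of the numbers $\langle\mu_j,\nu\rangle\in\{0,1\}$. These must all equal $\langle\lambda,\nu\rangle$, and $(*)$ follows.

*Step 2: choice of $\alpha$.* By (F) and (End), $\operatorname{End}_{\mathbf G}V(B)=D\otimes\bar{\mathbb Q}_r$. This is a product of $d\times d$ matrix algebras, and it commutes with $F$. Choose a primitive idempotent $\epsilon$ in it. Then $W=\epsilon V(B)$ is an irreducible $\mathbf G$-module stable under $F$.

Let $w\in W$ be a highest weight vector, of weight $\lambda$. Since $F$ normalizes $\mathbf B$ and $\mathbf T$, we have $Fw=\alpha w$ for some $\alpha$, and $\lambda\circ\theta=\lambda$.

*Step 3: $\ker(F-\alpha\mid V)$ lies in the weight space $V^\lambda$.* Let $\mathbf S$ be the identity component of $\mathbf T^\theta$. Decompose $V$ into joint eigenspaces of $F$ and $\mathbf S$. For general $t\in\mathbf S$, the element $Ft$ has different eigenvalues on different joint eigenspaces. So there are at most $N_C$ of them, by Lemma 5. But $F$ alone has $N_C$ eigenspaces, since $\mathfrak p$ is generic. Hence $\mathbf S$ acts on $\ker(F-\alpha)$ through a single character, namely $\lambda|_{\mathbf S}$.

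Now let $\mu$ be a weight of $V$ with $\mu|_{\mathbf S}=\lambda|_{\mathbf S}$. The map $t\mapsto\prod_{i=0}^{o-1}\theta^i(t)$ sends $\mathbf T$ into $\mathbf S$. Therefore
$$\sum_{i=0}^{o-1}\mu\circ\theta^i=\sum_{i=0}^{o-1}\lambda\circ\theta^i=o\lambda.$$
Each $\mu\circ\theta^i$ is a weight of $V$, so $\mu=\lambda$ by $(*)$.

*Step 4: the eigenspace.* Suppose $\lambda$ occurs in an irreducible constituent of $V$ with highest weight $\lambda'$. Then $\lambda$ lies in the convex hull of the Weyl orbit of $\lambda'$. By $(*)$ it lies in that orbit. Both weights are dominant, so $\lambda=\lambda'$.

It follows that, for $Y=A$ or $A'$, the map $u\mapsto u(w)$ is an isomorphism $\operatorname{Hom}_{\mathbf G}(W,V(Y))\to V(Y)^\lambda$. We have $F(u(w))=\alpha\,(FuF^{-1})(w)$. By Step 3 we obtain an $R_Y$-linear isomorphism
$$V_\alpha(Y)\cong\operatorname{Hom}_{\mathbf G}(W,V(Y))^F .$$

Put $H_Y=\operatorname{Hom}_{\bar K}(B,Y)\otimes\mathbb Q$. By (F) over $L$, the right side is $(H_Y^\sigma\otimes\bar{\mathbb Q}_r)\epsilon$. Since $\mathfrak p$ is unramified in $L$, we have $H_Y^\sigma=\operatorname{Hom}_{K_{\mathfrak p}}(B,Y)\otimes\mathbb Q$. This is a right $D$-vector space of dimension $s$ for $Y=A$, and $s'$ for $Y=A'$. As $(D\otimes\bar{\mathbb Q}_r)\epsilon$ has dimension $d$, the two formulas follow.

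Finally, $\sigma$ acts trivially on $H_A$ by (End). So $V_\alpha(A)$ is the full multiplicity space $\operatorname{Hom}_{\mathbf G}(W,V(A))$. This is simple over $\operatorname{End}_{\mathbf G}V(A)=R_A\otimes\bar{\mathbb Q}_r$. ∎

### Proof of Theorem A

If $A$ is a factor of $A'$ over $K_{\mathfrak p}$, then $\Phi_{A,\mathfrak p}$ divides $\Phi_{A',\mathfrak p}$ in $\mathbb Z[t]$. Evaluating at $1$ gives
$$\#\Gamma_{\mathfrak p}\ \big|\ \#A(\mathbb F_{\mathfrak p})\ \big|\ \#A'(\mathbb F_{\mathfrak p}).$$
If every simple factor of $A$ is a factor of $A'$ over $K_{\mathfrak p}$, the same argument applies with $(A')^g$ in place of $A'$. This proves both "if" statements.

For the converses, let $\mathfrak p$ be generic and outside the exceptional set of Theorem C for $k+1$.

(a) If $A$ is not a factor of $A'$ over $K_{\mathfrak p}$, some simple $B\subseteq A$ has $s>s'$. For the root $\alpha$ of Proposition 7, Lemma 2(b) gives
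$$m_\alpha(\Gamma)=ds>ds'=m_\alpha(A').$$
By Theorem C, $v_\ell(\#\Gamma_{\mathfrak p})>v_\ell(\#A'(\mathbb F_{\mathfrak p}))$ for at least $k+1$ primes $\ell$.

(b) If some simple $B\subseteq A$ has $s'=0$, then $m_\alpha(A')=0$, while $m_\alpha(\Gamma)\ge1$ by Lemma 2(a). So at least $k+1$ primes divide $\#\Gamma_{\mathfrak p}$ but not $\#A'(\mathbb F_{\mathfrak p})$. ∎

### Proof of Corollary B

By Theorem A(a), $A$ is a factor of $A'$ over $K_{\mathfrak p}$ on a set of upper density at least $\delta$. In the square-free case Theorem A(b) gives the same conclusion, since each variant of the hypothesis implies that $\operatorname{rad}\#\Gamma_{\mathfrak p}$ divides $\#A'(\mathbb F_{\mathfrak p})$. Homomorphisms over $K_{\mathfrak p}$ are defined over $\bar K$, so the first assertion follows.

Suppose $\dim A'\le\dim A$. Then every $\phi:A\to A'$ with finite kernel is an isogeny, and by (End)
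$$\operatorname{Hom}_{\bar K}(A,A')\otimes\mathbb Q=\phi\circ(R_A\otimes\mathbb Q).$$
So an element of $G_K$ that fixes one isogeny fixes this whole space. Let $K_1/K$ be the finite Galois extension cut out by the action on this space. Then $A$ and $A'$ are isogenous over $K_1$, and $A$ is a factor of $A'$ over $K_{\mathfrak p}$ exactly when $\mathfrak p$ splits completely in $K_1$. Hence $\delta\le1/[K_1:K]$. ∎

### Proof of Corollary D

The "if" statements in (a) and (b) follow by evaluating $\Phi_{A,\mathfrak p}\mid\Phi_{A',\mathfrak p}^{2g}$, respectively $\Phi_{A,\mathfrak p}\mid\Phi_{A',\mathfrak p}$, at $1$. The converses follow from Theorem C, together with Lemma 2(a) in case (a).

A set of upper density greater than $1-1/[K_A:K]$ contains a subset of positive upper density consisting of primes that split completely in $K_A$. The primes of $K_A$ above them have positive upper density and the same residue fields. Theorem A(b) over $K_A$ now gives the rest of (a).

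In (c), Theorem C and Lemma 2(c) give $\Phi_{A,\mathfrak p}=\Phi_{A',\mathfrak p}$ for almost all $\mathfrak p$ in the given set. In particular $\dim A'=g$. By [Raj, Theorem 1], two semisimple $\ell$-adic representations of $G_K$ of dimension $e$, unramified outside a finite set, are isomorphic if their Frobenius traces agree on a set of upper density greater than $1-1/(2e^2)$. Apply this with $e=2g$, and then apply (F). ∎

## 7. Proof of Theorem E

As in [HP1], the arithmetic input is the following result of Perucca [Pe1, Proposition 12; Proposition 4.2 in the arXiv version].

> Suppose $(P_1,\dots,P_t)$ is a $K$-point generating a dense subgroup of a product of nonzero abelian varieties. For any prime $\ell$, the $\ell$-adic valuations of the orders of the $P_i$ modulo $\mathfrak p$ take any prescribed nonnegative values on a set of positive Dirichlet density.

Write $w_{\mathfrak p}(M)=v_\ell(\#M_{\mathfrak p})$ for a group of points $M$. If $\phi$ has finite kernel, then $\psi\phi$ is multiplication by a positive integer for some homomorphism $\psi$. So the kernels of the reductions of $\phi$ have bounded order. This proves $1\Rightarrow2$.

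Assume 2. Let $B_i$ run over the $K$-simple factors of $A\times A'$ up to isogeny, with multiplicities $s_i$ in $A$ and $s_i'$ in $A'$. Define the submodule
$$\Lambda_i=\sum_{\psi\in\operatorname{Hom}_K(A,B_i)}\psi(\Gamma)\subseteq B_i(K),$$
and define $\Lambda_i'$ from $\Gamma'$ in the same way.

Every homomorphism $A\to\prod B_i^{s_i}$ maps $\Gamma$ into $\prod\Lambda_i^{s_i}$. Since $\Gamma$ is a submodule, every homomorphism in the other direction maps $\prod\Lambda_i^{s_i}$ into $\Gamma$. Using isogenies in both directions, and doing the same for $A'$, we get
$$w_{\mathfrak p}(\Gamma)=\sum_i s_i\,w_{\mathfrak p}(\Lambda_i)+O(1),\qquad w_{\mathfrak p}(\Gamma')=\sum_i s'_i\,w_{\mathfrak p}(\Lambda'_i)+O(1).\tag{1}$$

It suffices to prove that $s_i\le s_i'$ and $\Lambda_i\otimes\mathbb Q\subseteq\Lambda_i'\otimes\mathbb Q$ whenever $s_i>0$. A multiple of the composite $A\to\prod B_i^{s_i}\hookrightarrow\prod B_i^{s'_i}\to A'$, whose outer maps are isogenies, then satisfies statement 1.

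Fix such an $i$, and put $R=R_{B_i}$ and $D=R\otimes\mathbb Q$. Let $f:B_i(K)\otimes\mathbb Q\to D$ be a nonzero $D$-linear form. Choose points $P,P_2,P_3,\dots$ of $B_i(K)$ forming a $D$-basis of $B_i(K)\otimes\mathbb Q$, with all but $P$ in $\ker f$. For each $j\ne i$, choose points forming a basis of $B_j(K)\otimes\mathbb Q$ over $R_{B_j}\otimes\mathbb Q$.

The tuple of all these points generates a dense subgroup of the corresponding product, since no nonzero homomorphism to a simple factor sends it to a torsion point. By Perucca's result, for each $u\ge0$ the set in statement 2 contains a prime $\mathfrak p$ at which the order of $P$ has valuation $u$ and all the other points have order prime to $\ell$. Put $x=w_{\mathfrak p}(RP)$, so that $x\ge u$.

For a submodule $M\subseteq B_i(K)$, let $\varepsilon(M)$ be $0$ if $f(M)=0$ and $1$ otherwise. At these primes, with constants independent of $u$,
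$$w_{\mathfrak p}(B_j(K))=O(1)\quad(j\ne i),\qquad w_{\mathfrak p}(M)=\varepsilon(M)\,x+O(1).\tag{2}$$
The upper bounds hold because the chosen points generate submodules of finite index, and because a multiple of $M$ lies in $\sum_{h\ge2}RP_h$ when $f(M)=0$.

For the lower bound, suppose $f(M)\ne0$. Then $M$ contains a point $aP+\sum_{h\ge2}a_hP_h$ with $a,a_h\in R$ and $a\ne0$. The left ideal $Ra$ contains $eR$ for some integer $e\ge1$. So $M_{\mathfrak p}$ contains the $\ell$-primary part of $e(RP)_{\mathfrak p}$, which proves (2).

Substitute (1) and (2) into statement 2 and let $u\to\infty$. This gives
$$s_i\,\varepsilon(\Lambda_i)\le(1+1/g)\,s'_i\,\varepsilon(\Lambda'_i).$$
Thus every form that kills $\Lambda_i'$ kills $\Lambda_i$, so $\Lambda_i\otimes\mathbb Q\subseteq\Lambda_i'\otimes\mathbb Q$.

Since $\Gamma$ is dense, $\Lambda_i$ is infinite, so some $f$ has $\varepsilon(\Lambda_i)=1$. Hence $s_i\le(1+1/g)s_i'$. If $s_i'<s_i\le g$, the right side would be less than $s_i'+1\le s_i$. Therefore $s_i\le s_i'$. ∎
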